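\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,bm,xspace}
\usepackage[authoryear,round]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\fotwo}{\ensuremath{\mathbf{FO}^2}\xspace}
\newcommand{\ctwo}{\ensuremath{\mathbf{C}^2}\xspace}
\newcommand{\sharpP}{\ensuremath{\mathsf{\#P}_1}\xspace}
\newcommand{\WFOMC}{\mathsf{WFOMC}}
\newcommand{\FOMC}{\mathsf{FOMC}}
\newcommand{\til}{\mathsf{til}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\view}{\mathcal{O}}
\newcommand{\rel}[1]{\mathit{#1}}
\newcommand{\Succ}{\rel{Succ}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\sgn}{sgn}
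\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{A Dichotomy for Weighted First-Order Model Counting\\ with Several Orders and Other Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted first-order model counting (WFOMC), one sums the weights of all models of a sentence over a domain of size $n$.
For the two-variable fragment with counting quantifiers, this takes time polynomial in $n$, even when the sentence may use one linear order and the successor relation of a second one.
With two full linear orders, the problem is \sharpP-hard.
T\'oth et al.\ (2026), who proved both facts, asked how much of the second order can be made visible before tractability is lost.

We answer this question for any number of orders, each visible through any finite selection among the order relation and its $d$-th successor relations.
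Counting is polynomial if all orders but at most one show only a single successor relation, and it is \sharpP-hard otherwise.
In particular, one full order can be combined with arbitrarily many independent successors.
On the other hand, the first and second successors of two orders already make unweighted counting \sharpP-complete for a fixed two-variable sentence whose other predicates are unary.

The classification is part of a wider dichotomy.
Call the tree, forest and single-successor axioms \emph{light}.
Call the remaining order axioms and the acyclicity, connectedness, equivalence and total preorder axioms \emph{heavy}.
Any combination of these axioms on distinct relations is tractable if it has at most one heavy member, and \sharpP-hard if it has two or more.
\end{abstract}

\section{Introduction}

Weighted first-order model counting (WFOMC) is the task of computing the total weight of the models of a first-order sentence over a finite domain.
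Inference in many statistical relational models reduces to it, and so does the enumeration of many classes of labeled structures.
The sentence is usually regarded as fixed, and a fragment is called \emph{domain-liftable} if each of its sentences can be counted in time polynomial in the domain size.

The two-variable fragment \fotwo is domain-liftable \citep{vdb11,vdb14}, as is its extension \ctwo by counting quantifiers \citep{kuzelka21}.
Three variables give \sharpP-hardness \citep{beame15}.
Properties that two variables cannot express are therefore added as \emph{axioms}, which restrict the interpretation of a distinguished relation.
One may require a relation to be a tree \citep{bremen23}, a linear order \citep{toth23}, or a forest, a connected graph or an acyclic graph \citep{malhotra25,kuang26}, and in each case \ctwo stays domain-liftable.

Much less is known about axioms on several relations.
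\citet{toth26}, whose article incorporates the preprint of \citet{kuang25}, proved two results in this direction.
A linear order together with the successor relation of another order is domain-liftable, while two linear orders are \sharpP-hard.
They left open where between these two cases the complexity changes.
Their results also do not decide the case of an order with two further successors, of two trees, or of two connected graphs.

We settle all of these cases with one dichotomy (Theorem~\ref{thm:dichotomy}).
The axioms fall into two groups.
Any number of axioms from the first group can be added to one axiom from the second, and any two axioms from the second group are hard.

\subsection{Our Contributions}

\begin{itemize}
\item First, \textbf{we prove that \ctwo with a linear order and any fixed number of successor, tree and forest axioms is domain-liftable} (Theorem~\ref{thm:liftable}).
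The order may come with its own successor relations.
It may also be replaced by an acyclic, connected, equivalence or total preorder relation.
The positive result of \citet[Theorem~4]{toth26} is the case of one order and one successor.

\item Second, \textbf{we prove that two successor relations from each of two orders suffice for hardness} (Theorem~\ref{thm:two-views}).
Neither order relation has to be visible.
The result holds for the unweighted count of a fixed \fotwo sentence whose remaining predicates are unary.
Since successors are \ctwo-definable from an order, it implies the hardness of two linear orders \citep[Theorem~3]{toth26}.

\item Third, \textbf{we prove that a connectedness or equivalence axiom is hard in combination with a second such axiom, with two successor relations of one order, or with a linear order, total preorder or acyclicity axiom} (Theorem~\ref{thm:equiv}).

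\item Together, these results give \textbf{a dichotomy for all combinations of the axioms above on distinct relations} (Theorem~\ref{thm:dichotomy}).
\end{itemize}

For the question of \citet{toth26}, the answer is the following.
Next to a linear order, a second order may show its $d$-th successor relation for any one value of $d$, and so may a third order, a fourth, and so on.
As soon as one of them shows two of its successor relations, the problem is hard.

\subsection{Related Work}

Our algorithm adds the domain elements one by one, following \citet{toth23} and \citet{toth26}.
For one additional successor, the latter paper records the types of the two ends of every path fragment built so far.
With several successors, one element can be an end of fragments of different relations.
The fragments then form arbitrarily long chains, and this bookkeeping is no longer polynomial.
We cancel cycles by signs instead.

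The closest use of that idea is by \citet{jez26}, who decide finite satisfiability of \fotwo with any number of successors.
They mark cycles with weight $-1$, write the resulting weight as a product of signs of permutations, and observe that exchanging two arcs of the same type changes this product in a predictable way.
Lemma~\ref{lem:rooted} is the same marking identity, and Lemma~\ref{lem:exchange} is a counterpart of their exchange argument.
They count local descriptions of models rather than models.
For successors alone, their formula could plausibly be adapted to WFOMC, and we claim little novelty for that special case.
Their evaluation, however, rematches the ends of arcs freely, which changes whether an arc ascends or descends in a visible order.
Our recursion is compatible with an order, and it also handles counting quantifiers and forests of unbounded degree.
Earlier uses of signs in a similar role include the determinant-based dynamic programming of \citet{bodlaender15} and the mixed partition functions of \citet{regts21}.
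Our treatment of unrooted forests is a combinatorial form of an idea of \citet{caracciolo04}.
Expressing acyclicity and connectedness through ordered partitions is classical \citep[see][for acyclicity]{robinson73}, and closely related identities were brought to WFOMC by \citet{malhotra25} and \citet{kuang26}.

Like \citet{toth26}, we prove hardness by counting tilings, but we obtain the grids differently.
There are several related results on satisfiability.
\citet{manuel10} showed that \fotwo is decidable with two successors and undecidable when both orders are added.
As far as we know, the observation that higher successors of two orders lead to undecidability also goes back to that work.
The logic \ctwo is undecidable with two linear orders \citep{charatonik16} and with two equivalence relations \citep{pratt14}.
From the latter proof we borrow the idea of storing numbers as sizes of subsets of equivalence classes.
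Finally, \citet{kuzelka26} obtains \sharpP-complete unweighted counting problems from nested unary function symbols, a feature that our languages lack.

\section{Background}

We write $[n]=\{1,\dots,n\}$, and $\ind{E}$ is $1$ if $E$ holds and $0$ otherwise.

\subsection{Two-Variable Logic with Axioms}

Sentences are built from unary and binary predicates and equality, without constants, and are interpreted over $[n]$ with $n\ge1$.
The fragment \fotwo uses only the variables $x$ and $y$.
The fragment \ctwo also allows $\exists^{\ge t}$, $\exists^{\le t}$ and $\exists^{=t}$ for fixed $t$.
We treat a binary relation as a directed graph and call its pairs \emph{arcs}.
A \emph{cell} assigns truth values to all atoms $P(x)$ and $R(x,x)$.
A \emph{2-table} assigns truth values to all atoms $R(x,y)$ and $R(y,x)$.

For a linear order, $\Succ_d(x,y)$ means that $y$ stands exactly $d$ positions after $x$.

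\begin{definition}[View Axiom]
A \emph{view} is a nonempty finite set $V\subseteq\{\le\}\cup\{1,2,\dots\}$.
Its numerical members are called \emph{distances}.
The axiom $\view_V$ equips the domain with a linear order.
The sentence may use $\Succ_d$ for each distance $d\in V$, and it may use the order itself if ${\le}\in V$.
\end{definition}

Thus $\view_{\{\le\}}$, $\view_{\{\le,1,\dots,k\}}$ and $\view_{\{1\}}$ are the linear order, extended linear order and successor axioms of \citet{toth26}.

\begin{remark}
We regard the order as part of the model even when it is hidden, in which case its atoms have weight $1$.
This convention does not affect complexity.
Every interpretation of the visible relations arises from the same number of orders, namely from as many as it has automorphisms.
That number is $1$ if $V$ contains $\le$ or $1$.
Otherwise it is computable in polynomial time, because an automorphism is determined by the images of the first $\min V$ elements.
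\end{remark}

We also use the following axioms on a binary predicate $R$.
\begin{itemize}
\item \emph{Acyclicity}: $R$ has no directed cycle, and in particular no loop.
\item \emph{Rooted forest}: $R$ is acyclic and all out-degrees are at most $1$.
Elements of out-degree $0$ are \emph{roots}, and a \emph{rooted tree} has exactly one root.
\item \emph{Forest}, \emph{tree}, \emph{connectedness}: $R$ is symmetric and irreflexive, and as an undirected graph it has the named property.
\item \emph{Equivalence}: $R$ is an equivalence relation.
\item \emph{Total preorder}: $R$ is reflexive, transitive and total.
Such a relation is the same as an ordered partition of the domain into nonempty \emph{blocks}.
\end{itemize}

\begin{definition}[Light and Heavy Axioms]
The \emph{light} axioms are $\view_{\{d\}}$ for a single distance $d$, and the rooted forest, rooted tree, forest and tree axioms.
The \emph{heavy} axioms are all other $\view_V$, and the acyclicity, connectedness, equivalence and total preorder axioms.
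An \emph{axiom system} is a finite conjunction of light and heavy axioms, no two of which share a predicate.
\end{definition}

\subsection{Weighted Counting and Its Complexity}

Weighting functions $w,\overline w$ assign rational numbers to predicates.
A true ground atom of $P$ has weight $w(P)$, and a false one has weight $\overline w(P)$.
The weight $W(\cdot)$ of a structure, a cell or a 2-table is the product of the weights of its atoms.

\begin{definition}[WFOMC]
For a sentence $\Psi$ and an axiom system $A$, the value $\WFOMC(\Psi\land A,n,w,\overline w)$ is the sum of $W(\mu)$ over all models $\mu$ of $\Psi\land A$ on $[n]$.
When all weights are $1$, we write $\FOMC(\Psi\land A,n)$.
\end{definition}

The sentence and the axioms are fixed.
The input consists of $n$ in unary and the weights in binary.
It may also contain \emph{cardinality constraints}, which compare the number $|P|$ of true atoms of $P$ with a given number, and \emph{unary evidence}, which is a set of ground unary literals.

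The class \sharpP consists of the functions that count accepting paths of nondeterministic polynomial-time machines on unary inputs.
Following \citet{toth26}, we call WFOMC of a sentence \emph{\sharpP-hard} if every \sharpP function is computable in polynomial time with an oracle for it, where each query may choose the domain size and the weights.
Our hardness proofs use two published results, which appear as Lemmas~1 and~2 in \citet{toth26}.

\begin{lemma}[\citealp{beame15}]\label{lem:utm}
Some nondeterministic multi-tape Turing machine with unary input runs in linear time and has a \sharpP-hard number of accepting paths.
\end{lemma}

\begin{lemma}[\citealp{kuzelka21}]\label{lem:c2}
For every \ctwo sentence $\Psi$ and every conjunction $A$ of axioms, there is an \fotwo sentence $\Psi'$ with the following property.
WFOMC of $\Psi\land A$ under arbitrary cardinality constraints is computable in polynomial time with an oracle for WFOMC of $\Psi'\land A$.
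\end{lemma}

The vector of all cardinalities $|P|$ takes only polynomially many values.
Hence, whenever cardinality constraints are available, we may multiply the weight of each model by any polynomial-time computable function of $n$ and that vector.

\subsection{Successors of a Visible Order}

The next fact is known \citep[Appendix~B]{toth26}.
We include a short proof because we need the definitions to preserve the number of models.

\begin{lemma}\label{lem:succ}
For every $d$, there is a \ctwo sentence with fresh predicates such that each linear order has exactly one expansion satisfying it, and in this expansion a designated predicate $S$ equals $\Succ_d$.
\end{lemma}

\begin{proof}
For $d=1$, require that all arcs of $S$ ascend strictly, that all in-degrees are at most $1$, and that every element except the greatest has out-degree $1$.
Number the elements along the order.
By downward induction on $i$, the elements $i+2,\dots,n$ are already targets of arcs from elements above $i$, so the arc from $i$ goes to $i+1$.

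For general $d$, use $\Succ_1$ to color the elements cyclically with $d$ colors, giving the least element the first color.
Require that the arcs of $S$ ascend strictly and preserve colors, that in-degrees are at most $1$, and that every element with at least $d$ greater elements has out-degree $1$.
The same induction applies inside each color class.
\end{proof}

\section{A Domain-Lifted Algorithm for Signed Counting}\label{sec:signed}

All our positive results come from one auxiliary problem, in which the weight of a model is multiplied by the signs of several permutations.

\begin{definition}[Signed Count]
Fix a \ctwo sentence $\Phi$, binary predicates $\preceq,P_1,\dots,P_k$, and unary predicates $U_1,\dots,U_k$.
A structure is \emph{admissible} if it satisfies $\Phi$, the relation $\preceq$ is a total preorder, and each $P_j$ is the graph of a fixed-point-free permutation of the set $U_j$.
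The \emph{signed count} is the polynomial
\[
Z_n(z)=\sum_{\mu\text{ admissible on }[n]} z^{g(\mu)}\,W(\mu)\prod_{j=1}^k\sgn(P_j),
\]
where $g(\mu)$ is the number of blocks of $\preceq$.
The empty permutation has sign $1$.
\end{definition}

We compute $Z_n$ by deciding one pair of elements at a time.
A direct recursion has exponentially many subproblems, because it remembers a state for every element seen so far.
We show that permuting these states changes the value of a subproblem only by a known sign, so that sorted sequences of states suffice.

\subsection{Signs of Partial Injections}

Let $\beta$ be a partial injection on $[n]$, viewed as a set of arcs.
An \emph{inversion} is a pair of arcs $(p,q),(p',q')$ with $p<p'$ and $q>q'$.
Let $\sgn\beta$ be $-1$ raised to the number of inversions.
If $\beta$ permutes its domain, this is the usual sign.

\begin{lemma}\label{lem:sign}
Let $\beta$ be a partial injection on $[n]$.
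\begin{enumerate}
\item[(a)] If $(p,q)\in\beta$, then
$\sgn\beta=(-1)^{|\dom\beta\,\cap\,[p-1]|+|\ran\beta\,\cap\,[q-1]|}\,\sgn(\beta\setminus\{(p,q)\})$.
\item[(b)] If $\beta'$ arises from $\beta$ by exchanging the names of $i$ and $i+1$, then
\[
\sgn\beta'=(-1)^{\ind{i,i+1\in\dom\beta}+\ind{i,i+1\in\ran\beta}}\,\sgn\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Another arc $(p',q')$ forms an inversion with $(p,q)$ if and only if exactly one of $p'<p$ and $q'<q$ holds.
This is the case if and only if the arc contributes an odd amount to the exponent.

(b) The exchange preserves the relative order of any two numbers except $i$ and $i+1$.
Applying it to the sources of all arcs therefore changes the inversion status of exactly one pair of arcs if $i,i+1\in\dom\beta$, and of no pair otherwise.
Applying it afterwards to the targets has the same effect with $\ran\beta$ in place of $\dom\beta$.
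\end{proof}

\subsection{A Local Description of the Models}

We first normalize $\Phi$.
Express all quantifiers through $\exists^{\ge t}$.
Up to exchanging $x$ and $y$, an innermost quantified subformula has the form $\exists^{\ge t}y:\theta(x,y)$ with $\theta$ quantifier-free.
Replace it by $Q(x)$ for a fresh predicate $Q$ with both weights $1$, record the definition of $Q$, and repeat.
This leads to a sentence
\begin{equation}\label{eq:nf}
\bigl(\forall x\forall y:\psi(x,y)\bigr)\land\bigwedge_{r}\Bigl(\forall x: Q_r(x)\leftrightarrow\exists^{\ge t_r}y:\theta_r(x,y)\Bigr)
\end{equation}
with quantifier-free $\psi$ and $\theta_r$.
Its models correspond bijectively to those of $\Phi$ and have the same weights.
We assume from now on that $\Phi$ has this form.

Let $\Theta$ consist of all $\theta_r(x,y)$, all $P_j(x,y)$ and all $P_j(y,x)$.
Let $K$ be the maximum of $2$ and all $t_r$.
A \emph{counter} is a vector in $\{0,\dots,K\}^\Theta$, and $\oplus$ denotes coordinatewise addition capped at $K$.
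This operation is associative and commutative.
In a structure, the counter of an element $i$ records for each $\theta\in\Theta$ the capped number of elements $i'\ne i$ with $\theta(i,i')$.

A pair $(c,\bm d)$ of a cell and a counter is \emph{accepting} if the following hold.
\begin{enumerate}
\item[(A1)] The cell $c$ satisfies $\psi(x,x)$, $x\preceq x$, and $\neg P_j(x,x)$ for all $j$.
\item[(A2)] For all $r$, the cell $c$ satisfies $Q_r(x)$ if and only if $d_{\theta_r}+\ind{c\models\theta_r(x,x)}\ge t_r$.
\item[(A3)] For all $j$, we have $d_{P_j(x,y)}=d_{P_j(y,x)}=\ind{c\models U_j(x)}$.
\end{enumerate}

Suppose that elements $i<i'$ have cells $c,c'$ and that the pair $(i,i')$ has the 2-table $\pi$.
These data decide every quantifier-free formula on the pair.
The pair \emph{contributes} the vector $(\ind{\theta(i,i')})_{\theta\in\Theta}$ to $i$ and the vector $(\ind{\theta(i',i)})_{\theta\in\Theta}$ to $i'$.
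For $e\in\{0,1\}$, call $\pi$ \emph{legal for $(c,c',e)$} if $\psi(i,i')$, $\psi(i',i)$ and $i\preceq i'$ hold, and $i'\preceq i$ holds exactly when $e=1$.
The bit $e$ indicates whether the two elements share a block.
Neither legality nor the contributions depend on the numbers $i$ and $i'$ themselves.

A total preorder is \emph{standard} if $i<i'$ implies $i\preceq i'$.
Its blocks are then consecutive intervals of $[n]$.
An admissible structure with a standard preorder is precisely a choice of such intervals, of cells, and of legal 2-tables, for which the cell and counter of every element form an accepting pair.

There are $n!/(n_1!\cdots n_g!)$ total preorders with block sizes $n_1,\dots,n_g$ in this order, and exactly one of them is standard.
Renaming the elements preserves admissibility, weights, and signs of permutations.
Hence
\begin{equation}\label{eq:standard}
Z_n(z)=n!\sum_{\substack{\mu\text{ admissible}\\ \preceq\text{ standard}}}\frac{z^{g(\mu)}}{n_1!\cdots n_{g(\mu)}!}\,W(\mu)\prod_{j=1}^k\sgn(P_j).
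\end{equation}

\subsection{The Recursion}

A \emph{state} is a tuple $s=(c,\bm d,e,o)$ consisting of a cell, a counter and two bits.
The number $N$ of states does not depend on $n$.
A \emph{stage} is a sequence $\bm s=(s_1,\dots,s_m)$ of states $s_i=(c_i,\bm d_i,e_i,o_i)$ with $1\le m\le n$, $e_m=1$ and $o_m=0$.

Informally, $m$ is the element being processed, and $\bm d_i$ collects the contributions to $i$ of the pairs already decided.
The bit $e_i$ says that $i$ lies in the block of $m$, and $o_i$ says that the pair $(i,m)$ is still undecided.
Formally, the \emph{open pairs} of $\bm s$ are the pairs $(i,m)$ with $o_i=1$, and all pairs $(i,i')$ with $i<i'$ and $m<i'\le n$.

\begin{definition}[Completion]
A \emph{completion} of a stage $\bm s$ consists of the following choices.
\begin{itemize}
\item Each of the elements $i'=m+1,\dots,n$ receives a cell, and either joins the block of $i'-1$ or starts a new block.
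Initially, the block of $m$ is $\{i\le m:e_i=1\}$.
Elements with $e_i=0$ share a block with none of $m,\dots,n$.
\item Each open pair receives a 2-table that is legal for its two cells and for the bit indicating whether its elements share a block.
\end{itemize}
The \emph{final counter} of $i$ is the $\oplus$-sum of $\bm d_i$ and the contributions to $i$ of the open pairs, where $\bm d_i=\bm 0$ for $i>m$.
We require that the cell and final counter of every element of $[n]$ form an accepting pair.
\end{definition}

Given a completion, let $\beta_j$ be the set of $P_j$-arcs that it places on open pairs.
By (A3) and $K\ge2$, this is a partial injection.
The \emph{value} of the completion is the product of
\begin{itemize}
\item the weights of the chosen cells and 2-tables,
\item a factor $z$ for each element that starts a new block, and a factor $1/\ell$ for each element that joins a block as its $\ell$-th member, and
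\item the signs $\sgn\beta_1,\dots,\sgn\beta_k$.
\end{itemize}
Let $F(\bm s)$ be the sum of the values of all completions of $\bm s$.
For $m=1$, all pairs are open, so \eqref{eq:standard} becomes
\begin{equation}\label{eq:start}
Z_n(z)=n!\,z\sum_{c}W(c)\,F\bigl((c,\bm 0,1,0)\bigr).
\end{equation}

For a state $s=(c,\bm d,e,o)$, define
\[
\xi_j(s)=\ind{c\models U_j(x)\text{ and }d_{P_j(x,y)}=0},\qquad
\eta_j(s)=\ind{c\models U_j(x)\text{ and }d_{P_j(y,x)}=0}.
\]
These bits say that the element still needs an outgoing or an incoming $P_j$-arc.
Put $X_j(\bm s)=\{i\le m:\xi_j(s_i)=1\}$ and $Y_j(\bm s)=\{i\le m:\eta_j(s_i)=1\}$.
By (A3), every completion of $\bm s$ satisfies
\begin{equation}\label{eq:domran}
\dom\beta_j\cap[m]=X_j(\bm s),\qquad \ran\beta_j\cap[m]=Y_j(\bm s).
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $i+1<m$, and let $\bm s'$ arise from the stage $\bm s=(s_1,\dots,s_m)$ by exchanging $s_i$ and $s_{i+1}$.
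Then
\[
F(\bm s')=(-1)^{\sum_j\left(\xi_j(s_i)\xi_j(s_{i+1})+\eta_j(s_i)\eta_j(s_{i+1})\right)}\,F(\bm s).
\]
\end{lemma}

\begin{proof}
The larger element of every open pair is at least $m$.
Exchanging the names $i$ and $i+1$ therefore maps the open pairs of $\bm s$ onto those of $\bm s'$, and the smaller element of each pair remains the smaller one.
The exchange carries cells, counters and block membership along.
It thus gives a bijection between the completions of $\bm s$ and of $\bm s'$, which preserves all factors of the value except the signs.
By Lemma~\ref{lem:sign}(b) and \eqref{eq:domran}, the product of the signs changes by the stated factor for every completion.
\end{proof}

\begin{example}
Suppose that $s_i=s_{i+1}$, and that the only arc these elements still need is an outgoing $P_1$-arc.
Then $F(\bm s)=-F(\bm s)$, so $F(\bm s)=0$.
If both also need an incoming $P_2$-arc, the two sign changes cancel and $F(\bm s)$ need not vanish.
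\end{example}

We now give the recursion for $F$, which has three cases.

\paragraph{Deciding a Pair}
Suppose that $o_i=1$ for some $i$, and take the least such $i$.
Let $\pi$ be legal for $(c_i,c_m,e_i)$.
Obtain $\bm s^\pi$ from $\bm s$ by setting $o_i=0$ and adding, with $\oplus$, the two contributions of the pair $(i,m)$ to $\bm d_i$ and $\bm d_m$.
The completions of $\bm s$ that put $\pi$ on $(i,m)$ correspond bijectively to the completions of $\bm s^\pi$.
Under this correspondence, $\beta_j$ loses the at most two $P_j$-arcs that $\pi$ places between $i$ and $m$.

Define a sign $\sigma(\bm s,\pi)$ as follows.
For each $j$, start with $X=X_j(\bm s)$ and $Y=Y_j(\bm s)$, and take those arcs one after the other.
For the arc $(p,q)$, multiply by $(-1)^{|X\cap[p-1]|+|Y\cap[q-1]|}$, and then delete $p$ from $X$ and $q$ from $Y$.
Since $p,q\le m$, Lemma~\ref{lem:sign}(a) and \eqref{eq:domran} show that the products of signs of corresponding completions differ by exactly $\sigma(\bm s,\pi)$.
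Therefore
\begin{equation}\label{eq:pair}
F(\bm s)=\sum_{\pi\text{ legal for }(c_i,c_m,e_i)}\sigma(\bm s,\pi)\,W(\pi)\,F(\bm s^\pi).
\end{equation}

\paragraph{Adding an Element}
Suppose that all $o_i$ are $0$ and $m<n$.
Let $\bm s^{\mathrm{join}}$ be the sequence $\bm s$ with all bits $o_i$ set to $1$.
Let $\bm s^{\mathrm{new}}$ be $\bm s^{\mathrm{join}}$ with all bits $e_i$ set to $0$.
We split the completions according to the cell and the block of $m+1$.
The set of open pairs does not change, so neither do the $\beta_j$.
With $\ell=1+\sum_{i\le m}e_i$, we obtain
\begin{equation}\label{eq:element}
F(\bm s)=\sum_c W(c)\Bigl(z\,F\bigl(\bm s^{\mathrm{new}},(c,\bm0,1,0)\bigr)+\frac1\ell\,F\bigl(\bm s^{\mathrm{join}},(c,\bm0,1,0)\bigr)\Bigr).
\end{equation}

\paragraph{The Base Case}
If all $o_i$ are $0$ and $m=n$, nothing remains to be chosen, and
\begin{equation}\label{eq:base}
F(\bm s)=\ind{(c_i,\bm d_i)\text{ is accepting for all }i\in[n]}.
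\end{equation}

\subsection{The Algorithm}

Fix any linear order on the states.
Algorithm~\ref{alg:eval} evaluates the recursion and stores values only for stages whose first $m-1$ states are sorted.

\begin{algorithm}[ht]
\caption{$\textsc{Eval}(\bm s)$}\label{alg:eval}
\DontPrintSemicolon
\KwIn{A stage $\bm s=(s_1,\dots,s_m)$; a table $T$ shared by all calls}
\KwOut{$F(\bm s)$}
Sort $s_1,\dots,s_{m-1}$ by exchanges of neighbors\;
$\varepsilon\gets$ the product of the signs given by Lemma~\ref{lem:exchange} for these exchanges\;
\If{$T[\bm s]$ is undefined}{
  $T[\bm s]\gets$ the right-hand side of \eqref{eq:pair}, \eqref{eq:element} or \eqref{eq:base}, with $\textsc{Eval}$ in place of $F$\;
}
\Return $\varepsilon\cdot T[\bm s]$\;
\end{algorithm}

\begin{theorem}\label{thm:signed}
For fixed $\Phi$, the signed count $Z_n(z)$ is computable in time polynomial in $n$ and in the bit length of the weights.
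The same holds when the sum is restricted to structures with a prescribed vector of cardinalities.
\end{theorem}

\begin{proof}
Every recursive call either increases $m$, or keeps $m$ and decreases the number of bits $o_i$ equal to $1$.
Sorting changes neither quantity, so the algorithm terminates.
It returns $F(\bm s)$ by Lemma~\ref{lem:exchange} and \eqref{eq:pair}--\eqref{eq:base}, and \eqref{eq:start} then gives $Z_n(z)$.

A sorted stage is determined by $s_m$ and by the multiplicities of the $N$ states among $s_1,\dots,s_{m-1}$.
The table thus has at most $Nn^N$ entries.
Each entry causes a constant number of calls, and each call performs $O(n^2)$ exchanges.

To keep track of cardinalities, replace $w(P)$ by $w(P)z_P$, with a new indeterminate $z_P$ for every predicate $P$, and extract coefficients at the end.
Each table entry is then a polynomial in a constant number of indeterminates, of degree at most $n^2$ in each.
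It is a sum of the values of $2^{O(n^2)}$ completions.
The coefficient of each value is, up to sign, a product of $O(n^2)$ weights and at most $n$ reciprocals of numbers in $[n]$.
If $\Delta$ is the product of the denominators of the weights, all these coefficients have the common denominator $\Delta^{n^2}(n!)^n$.
Hence all numbers in the computation have polynomial bit length.
\end{proof}

\section{Domain-Liftability with One Heavy Axiom}\label{sec:liftable}

We now express the axioms through signed counts.
An \emph{encoding} of an axiom consists of fresh predicates with unit weights, \ctwo conditions, and a \emph{factor}.
The factor is a product of signs $\sgn(P_j)$ and of a polynomial-time computable function of $n$, the cardinalities, and the number $g$ of blocks.
For each interpretation of the visible predicates of the axiom, we sum the factor over the admissible interpretations of the fresh predicates that meet the conditions.
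We require this sum to be $1$ if the axiom holds and $0$ otherwise.
For a view axiom, it must be the number of orders that induce the interpretation.

\subsection{Light Axioms}

Light axioms are encoded without the preorder, which is why any number of them can be combined.

\begin{lemma}\label{lem:rooted}
The rooted forest axiom has an encoding that does not use $\preceq$.
\end{lemma}

\begin{proof}
Require that $R$ has no loops and that its out-degrees are at most $1$.
Its directed cycles are then vertex-disjoint.
Take a fresh pair $(P_j,U_j)$, require $P_j\subseteq R$, and use the factor $(-1)^{|U_j|}\sgn(P_j)$.

The admissible choices of $(P_j,U_j)$ correspond to the subsets of the set of cycles of $R$.
A chosen cycle of length $\ell$ contributes $(-1)^\ell(-1)^{\ell-1}=-1$ to the factor.
If $R$ has $\gamma$ cycles, the sum of the factors is therefore $\sum_i\binom\gamma i(-1)^i=\ind{\gamma=0}$.
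\end{proof}

\begin{lemma}\label{lem:light}
Every light axiom has an encoding that does not use $\preceq$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rooted}, we may use the rooted forest axiom.
For a rooted tree, add the \ctwo condition that there is exactly one root.

\emph{Single distances.}
To encode $\view_{\{d\}}$ with visible predicate $S$, partition the domain into fresh colors $C_1,\dots,C_d$.
Require that $S$ is a rooted forest with in-degrees at most $1$, that its arcs preserve colors, and that each color has at most one root.
Then $S$ forms one directed path on each nonempty color class.
Multiply the factor by the indicator that $|C_i|=|\{p\in[n]:p\equiv i\pmod d\}|$ for all $i$.
Placing the path of color $i$ on the positions $i,i+d,i+2d,\dots$ gives a linear order with $\Succ_d=S$.
This is a bijection between the colorings counted for $S$ and the orders that induce $S$.

\emph{Forests and trees.}
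Take a fresh rooted forest $D$ and a fresh symmetric irreflexive relation $B$.
Require that $B$ is a matching on the roots of $D$ and that
\[
\forall x\forall y: R(x,y)\leftrightarrow\bigl(D(x,y)\lor D(y,x)\lor B(x,y)\bigr).
\]
Multiply the factor by $(-1)^{|B|/2}$.
Each component of $R$ is either one tree of $D$, or two trees of $D$ joined by an edge between their roots.
Hence $R$ is a forest.

Conversely, let $R$ be a forest and consider a component with $\nu$ vertices.
Either it has no $B$-edge and $D$ orients it towards one of its $\nu$ vertices, or one of its $\nu-1$ edges is in $B$ and $D$ orients the rest towards that edge.
The component contributes $\nu-(\nu-1)=1$, and different components are independent.
For the tree axiom, also multiply by $\ind{|R|=2(n-1)}$.
\end{proof}

\subsection{The Heavy Axiom}

\begin{lemma}\label{lem:heavy}
Every heavy axiom has an encoding.
\end{lemma}

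\begin{proof}
For a total preorder, require that $R$ coincides with $\preceq$.
For a view axiom, require that $\preceq$ is antisymmetric, and define the visible relations from it using Lemma~\ref{lem:succ}.
In both cases the factor is $1$.

For an equivalence, require that $R(x,y)$ holds exactly when $x\preceq y\land y\preceq x$.
An equivalence with $g$ classes arises from $g!$ preorders, so we use the factor $1/g!$.

For acyclicity, require $R(x,y)\to\neg(y\preceq x)$ and use the factor $(-1)^{n-g}$.
If $R$ has a cycle, no preorder qualifies.
Otherwise we show by induction on $n$ that the sum is $1$, the empty graph being the trivial base case.
The first block may be any nonempty set $I$ of elements of in-degree $0$.
The remaining blocks form any qualifying preorder of the graph without $I$.
The sum is therefore $\sum_{I}(-1)^{|I|-1}$, which equals $1$ because an element of in-degree $0$ exists.

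For connectedness, require that $R$ is symmetric and irreflexive and that $R(x,y)\to x\preceq y$.
Use the factor $(-1)^{g-1}/g$.
If $R$ has $\gamma$ components, the qualifying preorders with $g$ blocks correspond to the surjections from the set of components onto $[g]$.
Their number is the coefficient of $t^\gamma/\gamma!$ in $(\exp(t)-1)^g$.
Since
\[
\sum_{g\ge1}\frac{(-1)^{g-1}}{g}(\exp(t)-1)^g=t,
\]
the sum of the factors is $\ind{\gamma=1}$.
\end{proof}

\begin{theorem}\label{thm:liftable}
Let $A$ be an axiom system with at most one heavy axiom, and let $\Psi$ be a \ctwo sentence.
Then WFOMC of $\Psi\land A$, with cardinality constraints and unary evidence, is computable in time polynomial in $n$ and in the length of the remaining input.
\end{theorem}

\begin{proof}
Encode the axioms by Lemmas~\ref{lem:light} and~\ref{lem:heavy}, using disjoint sets of fresh predicates.
This is possible because at most one encoding uses $\preceq$.
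If none does, require $\forall x\forall y:x\preceq y$.
Let $\Phi$ be the conjunction of $\Psi$ and all the conditions.

For a fixed interpretation of the original visible predicates, the sum over the fresh predicates splits into a product with one term per axiom.
By the definition of an encoding, each model of $\Psi\land A$ is thus counted with exactly its weight, and nothing else is counted.
Theorem~\ref{thm:signed} gives the signed count for every $g$ and every vector of cardinalities.
Multiply these numbers by the remaining parts of the factors, and add those that satisfy the cardinality constraints.

Unary evidence is handled as by \citet{wang24}.
Group the elements by the set of literals prescribed for them.
The number of possible groups is a constant $r$; let their sizes be $n_1,\dots,n_r$.
Introduce $r$ unary predicates that partition the domain, imply the respective literals, and have these cardinalities.
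All axioms are invariant under renaming, so the resulting count is $n!/(n_1!\cdots n_r!)$ times the desired one.
\end{proof}

\begin{example}
Let $\le$ be the initial order of a deck of cards, let $S_0$ be its successor relation, and let the successor axioms on $S_1,\dots,S_k$ describe $k$ shuffles.
The sentence
\[
\bigwedge_{0\le i<j\le k}\forall x\forall y: S_i(x,y)\to\bigl(\neg S_j(x,y)\land\neg S_j(y,x)\bigr)
\]
says that no two cards are neighbors in more than one of the $k+1$ arrangements.
With $D_j(x,y)\leftrightarrow(S_j(x,y)\land y\le x)$, the cardinality $|D_j|$ is the number of descents of the $j$-th shuffle.
For every fixed $k$, Theorem~\ref{thm:liftable} counts such tuples of shuffles with prescribed numbers of descents in polynomial time.
For $k=1$ and without descents, this is the card problem of \citet{toth26}.
\end{example}

\section{Hardness of Two Orders with Two Distances Each}\label{sec:views}

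We turn to the negative results.
We first fix a hard tiling problem.
We then show that two distances in one order define a ladder, and that two ladders can be glued into a grid.

\subsection{The Tiling Problem}

A \emph{tiling system} consists of a finite set $\mathcal T$ of tiles, relations $R_H,R_V\subseteq\mathcal T^2$, and a set $\mathcal T_B\subseteq\mathcal T$ for each $B\subseteq\{\rel{Top},\rel{Bottom},\rel{Left},\rel{Right}\}$.
A \emph{tiling} of the grid with $h$ rows and $m$ columns assigns a tile to each square, subject to two conditions.
The tiles of a square and of its right neighbor form a pair in $R_H$, and those of a square and of its lower neighbor form a pair in $R_V$.
A square lying on exactly the borders in $B$ has a tile from $\mathcal T_B$.
Let $\til(h,m)$ be the number of tilings, and put
\[
\area(L)=\sum_{hm=L}\til(h,m).
\]

\begin{lemma}\label{lem:tiling}
There are a tiling system, a constant $c\ge1$ and a \sharpP-hard function $f$ such that $\til(h,m)=0$ for $h<m$ and $\til(h,m)=f(m)$ for $h\ge cm^2$.
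For this system, the function $\area$ with unary input is \sharpP-hard as well.
\end{lemma}

\begin{proof}
On input $1^m$, the machine of Lemma~\ref{lem:utm} visits $O(m)$ cells of each tape.
Store its tapes as tracks of one tape, with a constant number of symbols packed into each cell.
For $m\ge2$, this gives a one-tape machine $M$ that never leaves its $m$ input cells, of which the first and the last are marked from the start.
The machine $M$ simulates one step by a constant number of sweeps.
It is deterministic except for making the original choice once per simulated step, so it has the same number $f(m)$ of accepting paths.
We set $f(1)=0$, which does not affect hardness.

We may assume that $M$ moves its head in every step, that it has one accepting state $q_{\mathrm{acc}}$, which has no transitions, and that it begins by walking to the last cell and back.
For a suitable integer $c$, every accepting path then has between $m$ and $cm^2$ steps.

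We use the usual tiles for a computation \citep[cf.][]{lewis98}.
A tile is a tuple (north, south, west, east) of labels, and $R_H,R_V$ require touching labels to agree.
For all tape symbols $\alpha$ and states $q'$, the tiles are
\[
(\alpha,\alpha,0,0),\quad
\bigl((q_{\mathrm{acc}},\alpha),(q_{\mathrm{acc}},\alpha),0,0\bigr),\quad
\bigl(\alpha,(q',\alpha),q'_{\rightarrow},0\bigr),\quad
\bigl(\alpha,(q',\alpha),0,q'_{\leftarrow}\bigr).
\]
In addition, a transition from $(q,\alpha)$ that writes $\alpha'$ and enters $q'$ gives the tile $((q,\alpha),\alpha',0,q'_{\rightarrow})$ if it moves right, and the tile $((q,\alpha),\alpha',q'_{\leftarrow},0)$ if it moves left.

Let $\mathcal T_B$ be empty if $B$ contains both $\rel{Left}$ and $\rel{Right}$.
The other sets $\mathcal T_B$ impose the following.
West labels on the left border and east labels on the right border are $0$.
South labels on the bottom border contain no state other than $q_{\mathrm{acc}}$.
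North labels on the top border spell the initial configuration, which is possible because all its inner cells are equal.

Suppose that the north labels of a row spell a configuration.
A tile that receives a state from the side must be adjacent to the transition tile that sends it.
If the configuration is not accepting, the tilings of the row therefore correspond bijectively to the applicable transitions, and the south labels spell the next configuration.
If it is accepting, the row has one tiling, which copies it.
Thus, for $m\ge2$, the number $\til(h,m)$ counts the accepting paths with at most $h$ steps.
This proves the first claim.

For the second claim, let $t\ge1$ and find a prime $p$ with $ct^2<p\le2ct^2$.
Let $t'$ divide $t$, and consider a factorization $hm=t'p$.
If $p$ divides $m$, then $h\le t'<m$ and $\til(h,m)=0$.
Otherwise $m$ divides $t'$ and $h\ge p>cm^2$.
Hence $\area(t'p)=\sum_{m\mid t'}f(m)$ for all divisors $t'$ of $t$, and M\"obius inversion yields $f(t)$ in polynomial time.
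\end{proof}

We use this tiling system for the rest of the paper.

\subsection{Ladders}

\begin{definition}[Ladder]
A \emph{ladder} of length $L\ge1$ is a pair of sequences $(u_1,\dots,u_L)$ and $(v_1,\dots,v_L)$ consisting of $2L$ distinct elements, called its upper and lower rail.
It interprets $\rel{Up}$ as the set of all $u_j$ and $\rel{Lo}$ as the set of all $v_j$.
The relation $\rel{Rail}$ consists of the arcs $(u_j,u_{j+1})$ and $(v_j,v_{j+1})$, and $\rel{Rung}$ consists of the arcs $(u_j,v_j)$.
\end{definition}

Let $a<b$ be two distances of a view.
Abbreviate $\neg\exists y:\Succ_b(y,x)$ by $\rel{Init}(x)$, so that $\rel{Init}$ holds on the first $b$ positions.
Let $\Lambda_{a,b}$ be the following \fotwo sentence with fresh unary predicates $\rel{Up}$ and $\rel{Lo}$:
\begin{align*}
&\bigl(\forall x\forall y:(\Succ_b(x,y)\land\rel{Up}(y))\to\rel{Up}(x)\bigr)\\
\land\;&\bigl(\forall x\forall y:(\rel{Up}(x)\land\rel{Init}(x)\land\rel{Up}(y)\land\rel{Init}(y))\to x=y\bigr)\\
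\land\;&\bigl(\forall x:\rel{Up}(x)\to\exists y:\Succ_a(x,y)\bigr)\\
\land\;&\bigl(\forall x:\rel{Lo}(x)\leftrightarrow\exists y:(\rel{Up}(y)\land\Succ_a(y,x))\bigr)\\
\land\;&\bigl(\exists x:\rel{Lo}(x)\land\rel{Init}(x)\bigr).
\end{align*}
We use the abbreviations
\[
\rel{Rail}(x,y):=\Succ_b(x,y)\land(\rel{Up}(y)\lor\rel{Lo}(y)),\qquad
\rel{Rung}(x,y):=\Succ_a(x,y)\land\rel{Up}(x).
\]

\begin{lemma}\label{lem:ladder}
Every model of $\Lambda_{a,b}$ describes a ladder.
If $n\ge bL$, each ladder of length $L$ in $[n]$ is described by exactly $(b-a)(n-2L)!$ models.
\end{lemma}

\begin{proof}
Refer to elements by their positions in the order.
The last two conjuncts make $\rel{Up}$ nonempty.
The first two then say that $\rel{Up}=\{p,p+b,\dots,p+(L-1)b\}$ for some $p\in[b]$ and $L\ge1$.
The third and fourth say that $\rel{Lo}$ is the shift of this set by $a$, and that the shift fits into the domain.
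The fifth says that $p+a\le b$.
The two sets are disjoint since $0<a<b$, and the abbreviations give the rails and rungs.

To describe a given ladder, we choose $p\in[b-a]$.
This fixes the positions of its $2L$ elements, the largest being $p+a+(L-1)b\le bL\le n$.
The other $n-2L$ elements are placed arbitrarily.
\end{proof}

\subsection{Gluing Two Ladders into a Grid}

The upper rail of the second ladder will be the lower rail of the first.
Its lower rail will be the upper rail of the first, rotated by $m$ places.
Following one rung of each ladder then increases an index by $m$, which is a vertical step in a grid with $m$ columns.

\begin{example}
For $L=6$ and $m=3$, the second ladder has the rails $(v_1,\dots,v_6)$ and $(u_4,u_5,u_6,u_1,u_2,u_3)$.
The rungs form the paths $u_j\to v_j\to u_{j+3}$ for $j=1,2,3$.
They link the two rows of a $2\times3$ grid.
\end{example}

\begin{theorem}\label{thm:two-views}
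Let $V_1$ and $V_2$ be views that contain at least two distances each.
There is an \fotwo sentence $\Psi$ such that $n\mapsto\FOMC(\Psi\land\view_{V_1}\land\view_{V_2},n)$ is \sharpP-complete under polynomial-time Turing reductions.
Apart from two successor relations of each order, $\Psi$ uses only unary predicates and equality.
\end{theorem}

\begin{proof}
Membership in \sharpP follows by guessing and checking a structure.
For hardness, choose distances $a_i<b_i$ in $V_i$, and assume without loss of generality that $b_1\ge b_2$.
We consider domains of size $n=b_1L$.
The sentence $\Psi$ contains $\Lambda_{a_i,b_i}$ for the $i$-th order, with subscript $i$ on the predicates, together with the conditions below.
All of them are expressible in \fotwo.

\paragraph{Gluing the Rails}
Require that $\rel{Up}_1$ is closed under the relation $\Succ_{b_1}$ of the first order.
The first ladder then has length exactly $L$, and every ladder of that length meets this requirement.
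Call its rails $(u_1,\dots,u_L)$ and $(v_1,\dots,v_L)$.
Require $\rel{Up}_2=\rel{Lo}_1$ and $\rel{Lo}_2=\rel{Up}_1$.

The formula $\rel{Cut}(x):=\rel{Lo}_2(x)\land\neg\exists y:\rel{Rail}_2(x,y)$ holds for exactly one element, which is $u_m$ for some $m\in[L]$.
Require
\[
\forall x\forall y:(\rel{Rail}_1(x,y)\land\neg\rel{Cut}(x))\to\rel{Rail}_2(x,y).
\]
The upper rail of the second ladder now contains all arcs $(v_j,v_{j+1})$.
Its lower rail ends in $u_m$ and contains all arcs $(u_j,u_{j+1})$ with $j\ne m$.
The second ladder is therefore
\begin{equation}\label{eq:rotation}
(v_1,\dots,v_L),\qquad(u_{m+1},\dots,u_L,u_1,\dots,u_m).
\end{equation}
Conversely, \eqref{eq:rotation} satisfies these conditions for every $m\in[L]$.

\paragraph{Marking the Borders}
Introduce unary predicates $\rel{Top}$, $\rel{Bottom}$, $\rel{Left}$, $\rel{Right}$, and one unary predicate for each tile.
Require that all of them are false outside the ladder and agree on the two ends of each $\rel{Rung}_1$-arc.
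We can thus regard them as properties of the indices $j\in[L]$.

For $x\in\rel{Up}_1$, require
\[
\rel{Top}(x)\leftrightarrow\bigl(\rel{Cut}(x)\lor\exists y:(\rel{Rail}_1(x,y)\land\rel{Top}(y))\bigr).
\]
By downward induction on $j$, this holds if and only if $\rel{Top}$ marks exactly the indices $j\le m$.
By \eqref{eq:rotation}, the formula $\rel{Down}(x,y):=\rel{Rung}_2(x,y)\land\neg\rel{Top}(y)$ then defines exactly the arcs $(v_j,u_{j+m})$ with $j\le L-m$.
For $x\in\rel{Lo}_1$, require $\rel{Bottom}(x)\leftrightarrow\neg\exists y:\rel{Down}(x,y)$.
This marks the indices $j>L-m$.

For $x\in\rel{Up}_1\cap\rel{Top}$, require $\rel{Left}(x)\leftrightarrow\neg\exists y:\rel{Rail}_1(y,x)$ and $\rel{Right}(x)\leftrightarrow\rel{Cut}(x)$.
Require also that $\rel{Left}$ and $\rel{Right}$ agree on the two ends of each $\rel{Down}$-arc.
Then $\rel{Left}$ marks the indices $j\equiv1$, and $\rel{Right}$ the indices $j\equiv0\pmod m$.
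Finally, require that the element of $\rel{Up}_1$ without an outgoing $\rel{Rail}_1$-arc is in $\rel{Right}$.

The border predicates thus have exactly one interpretation if $m$ divides $L$, and none otherwise.
In the first case, the indices enumerate the grid with $L/m$ rows and $m$ columns row by row, and the four predicates mark its borders.

\paragraph{Counting the Tilings}
Require that every element of the ladder has exactly one tile, and that this tile lies in $\mathcal T_B$, where $B$ is the set of border predicates of the element.
Require that the tiles of $x$ and $y$ form a pair in $R_H$ whenever $\rel{Rail}_1(x,y)\land\neg\rel{Right}(x)$, and a pair in $R_V$ whenever $\rel{Down}(x,y)$.
The interpretations of the tile predicates now correspond bijectively to the tilings of the grid.

There are $n!/(n-2L)!$ choices of the first ladder, and $m$ then determines the second.
By Lemma~\ref{lem:ladder}, the $i$-th ladder arises in $(b_i-a_i)(n-2L)!$ ways.
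Hence, for $n=b_1L$,
\[
\FOMC(\Psi\land\view_{V_1}\land\view_{V_2},n)=(b_1-a_1)(b_2-a_2)\;n!\;(n-2L)!\;\area(L).
\]
The theorem follows from Lemma~\ref{lem:tiling}.
\end{proof}

For $V_1=V_2=\{1,2\}$, the count on $2L$ elements is simply $(2L)!\,\area(L)$.

\begin{remark}\label{rem:orderlike}
Call the heavy view axioms and the acyclicity and total preorder axioms \emph{order-like}.
Each of them can supply the sentence with two distances of an arbitrary linear order, with every order counted once.
A heavy view without $\le$ contains two distances already.
In the other cases, we obtain a visible linear order and define $\Succ_1$ and $\Succ_2$ by Lemma~\ref{lem:succ}.
Indeed, an antisymmetric total preorder is a linear order, and an acyclic relation with an arc between any two distinct elements is a strict linear order \citep[as used by][]{kuang26}.
All conditions involved are in \ctwo.
\end{remark}

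\section{Hardness with an Equivalence or Connectedness Axiom}\label{sec:equiv}

The two remaining heavy axioms do not come with an order, so we need another grid.
Each square will be an equivalence class that stores its own coordinates in unary.
The second heavy axiom will copy coordinates from one class to another.

\subsection{From Connectedness to Equivalence}

Let $G$ be subject to the connectedness axiom.
Take a fresh binary predicate $\sim$ and a fresh unary predicate $J$.
Require that $\sim$ is reflexive and symmetric, and that
\[
\bigl(\forall x\forall y:(x\sim y\land x\ne y)\to G(x,y)\bigr)\land\bigl(\forall x\exists y:x\sim y\land J(y)\bigr).
\]
The number of undirected edges of $G$ outside $\sim$ is $\nu=(|G|-|{\sim}|+n)/2$.
Give each model the factor $(-1)^{1+|J|+\nu}$, which depends only on $n$ and the cardinalities.

\begin{lemma}\label{lem:conn}
Fix a reflexive symmetric relation $\sim$.
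The sum of the factor over all permitted $G$ and $J$ is $(g-1)!$ if $\sim$ is an equivalence with $g$ classes, and $0$ otherwise.
\end{lemma}

\begin{proof}
If $\sim$ is not transitive, fix elements with $p\sim q\sim r$ and $p\not\sim r$.
Every permitted $G$ contains the path $p,q,r$.
Adding or removing the edge $\{p,r\}$ thus preserves connectedness and negates the factor, so the sum is $0$.

Let $\sim$ be an equivalence with $g$ classes.
The set $J$ meets each class in an arbitrary nonempty subset, so the sum of $(-1)^{|J|}$ is $(-1)^g$.
The graph $G$ is connected if and only if its quotient graph on the classes is connected.
For any two classes, the sum of $(-1)^{|E|}$ over the nonempty sets $E$ of edges between them is $-1$.
Hence the sum of $(-1)^\nu$ equals the sum $\kappa_g$ of $(-1)^{|E|}$ over all connected graphs $([g],E)$.

The corresponding sum over all graphs on $[g]$ is $\ind{g\le1}$.
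By the exponential formula, $\sum_{g\ge1}\kappa_gt^g/g!=\log(1+t)$, so $\kappa_g=(-1)^{g-1}(g-1)!$.
The total is $-(-1)^g\kappa_g=(g-1)!$.
\end{proof}

A connectedness axiom therefore supplies an arbitrary equivalence relation with a positive weight.
Only the positivity will matter.

\subsection{A Grid of Equivalence Classes}

Let $\sim$ be an equivalence, and call its classes \emph{boxes}.
Using unary predicates, we give every element exactly one \emph{kind} among
\[
\rel{Body},\quad\rel{Spare},\quad\rel{In}_H,\quad\rel{In}_V,\quad\rel{Out}_H,\quad\rel{Out}_V,
\]
and exactly one \emph{color} among $\rel{Head}$, $\rel{Row}$ and $\rel{Col}$.
The elements of one of the last four kinds within one box form a \emph{port}, provided that there are any.
We speak of in-ports and out-ports accordingly.

The \emph{address} of a set of elements is the pair $(i,j)$, where $i$ is the number of its $\rel{Row}$ elements and $j$ is the number of its $\rel{Col}$ elements.
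The address of a box is that of the set of its $\rel{Body}$ elements.
For given $h,m\ge2$ and a fresh binary predicate $M$, we impose the following conditions.
\begin{enumerate}
\item[(B1)] Every box has exactly one $\rel{Body}$ element of color $\rel{Head}$, called its \emph{center}.
Every port has exactly one element of color $\rel{Head}$, called its \emph{head}.
\item[(B2)] A box with address $(i,j)$ has an $\rel{In}_V$-port if and only if $i>0$, and an $\rel{In}_H$-port if and only if $j>0$.
\item[(B3)] In a box with address $(i,j)$, each in-port has address $(i,j)$.
The $\rel{Out}_V$-port, if present, has address $(i+1,j)$.
The $\rel{Out}_H$-port, if present, has address $(i,j+1)$.
\item[(B4)] $M$ is the union of a color-preserving bijection from $\rel{Out}_H$ onto $\rel{In}_H$ and a color-preserving bijection from $\rel{Out}_V$ onto $\rel{In}_V$.
\item[(B5)] Exactly one box has address $(0,0)$.
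There are $hm$ boxes, of which $h$ have $j=0$ and $m$ have $i=0$.
\end{enumerate}

These conditions are expressed by a fixed \ctwo sentence with cardinality constraints.
For (B1), (B2) and (B4), this is immediate, since we can quantify over the elements $y\sim x$.
For (B5), we mark the centers of the relevant boxes by unary predicates and constrain their cardinalities.
Condition (B3) asserts equalities between the sizes of definable subsets of one box.
For each equality, we take a fresh relation contained in $\sim$ and require it to be a bijection between the two subsets in every box that has the port in question.
An increment by one is obtained by adding the center to the subset on the $\rel{Body}$ side.

One more property is needed, and this is where the second axiom enters.
We call a model \emph{coherent} if $M$ maps every out-port onto an in-port.

\begin{lemma}\label{lem:boxes}
In a coherent model of (B1)--(B5), the addresses of the boxes are the pairs in $\{0,\dots,h-1\}\times\{0,\dots,m-1\}$, each occurring once.
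The box $(i,j)$ has an $\rel{Out}_H$-port if and only if $j<m-1$, and $M$ maps this port into the box $(i,j+1)$.
It has an $\rel{Out}_V$-port if and only if $i<h-1$, and $M$ maps this port into the box $(i+1,j)$.

Moreover, let $n_0=5hm(h+m)$.
For every $n\ge n_0$, there is a coherent model on $[n]$ with at least one and at most $n_0$ elements in out-ports.
\end{lemma}

\begin{proof}
By coherence and (B4), $M$ induces an address-preserving bijection from the $\rel{Out}_H$-ports to the $\rel{In}_H$-ports, and likewise for $V$.
Consider a box with address $(i,j)$, where $j>0$.
By (B2) and (B3), its $\rel{In}_H$-port is the image of a port in a box with address $(i,j-1)$.
Distinct boxes lead to distinct boxes in this way.
Thus $(i,j)$ occurs at most as often as $(i,j-1)$.
Similarly, for $i>0$, it occurs at most as often as $(i-1,j)$.

Since $(0,0)$ occurs once, every address occurs at most once, and the set of addresses is closed downwards in both coordinates.
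By (B5), this set contains exactly $h$ pairs $(i,0)$ and exactly $m$ pairs $(0,j)$.
It therefore lies inside the stated rectangle, and as it has $hm$ members, it is the whole rectangle.
The claims about the ports follow from (B2), (B3) and the bijections between ports.

For existence, create one box for each address, with the ports just described, and match corresponding ports by color-preserving bijections.
The body and each of the at most four ports of a box have at most $h+m$ elements.
Put all remaining elements into one of the boxes with kind $\rel{Spare}$.
\end{proof}

\subsection{Enforcing Coherence}

\begin{lemma}\label{lem:coherence}
Suppose that either a second equivalence $\approx$ or a ladder is available.
Then there are \fotwo conditions that, together with (B1)--(B5), imply coherence.
Conversely, every coherent model can be equipped with an equivalence, or with a ladder on the elements of its ports, that satisfies these conditions.
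\end{lemma}

\begin{proof}
\emph{With an equivalence.}
Require $M(x,y)\to x\approx y$.
For $x$ and $y$ of the same port kind, require $x\approx y\leftrightarrow x\sim y$.
If $p$ and $q$ are both in $\rel{Out}_H$ or both in $\rel{Out}_V$, then
\[
p\sim q\iff p\approx q\iff M(p)\approx M(q)\iff M(p)\sim M(q).
\]
With (B4), this gives coherence.
For the converse, take as classes of $\approx$ the unions of an out-port with its image, and singletons for all other elements.

\emph{With a ladder.}
Require that $\rel{Up}=\rel{Out}_H\cup\rel{Out}_V$, that $\rel{Lo}=\rel{In}_H\cup\rel{In}_V$, and that $M=\rel{Rung}$.
Require that the first element of each rail is a head.
Whenever $\rel{Rail}(x,y)$ holds and $y$ is not a head, require that $x\sim y$ and that $x$ and $y$ have the same kind.

Cut both rails immediately before each head.
Each piece lies within one port and contains a head.
Every port is a union of pieces and has only one head, so the pieces are exactly the ports.
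By (B4), the rungs preserve colors, so both rails are cut at the same indices.
Hence $M$ maps every out-port onto an in-port.
For the converse, list the out-ports one after another on the upper rail, each starting with its head, and list their $M$-images on the lower rail.
\end{proof}

\begin{theorem}\label{thm:equiv}
Let $A$ consist of two heavy axioms on distinct predicates, at least one of which is an equivalence or connectedness axiom.
Then there is an \fotwo sentence $\Psi$ such that WFOMC of $\Psi\land A$ is \sharpP-hard.
\end{theorem}

\begin{proof}
Obtain $\sim$ from the equivalence or connectedness axiom, in the second case by Lemma~\ref{lem:conn}.
If the other axiom is also of one of these two sorts, obtain $\approx$ from it in the same way, and put $n=n_0$.
Otherwise it is order-like.
We then obtain two distances $a<b$ by Remark~\ref{rem:orderlike} and a ladder by Lemma~\ref{lem:ladder}, and put $n=bn_0$.
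Let $\Gamma$ be the conjunction of the sentences used for this, of (B1)--(B5), and of the conditions from Lemma~\ref{lem:coherence}.

Add a unary predicate for each tile.
Let $\rel{Blank}$ say that all tile predicates are empty.
Let $\rel{Tiled}$ say the following.
\begin{itemize}
\item Every element has exactly one tile, and elements of one box have the same tile.
\item If $M(x,y)$ holds, the tiles of $x$ and $y$ form a pair in $R_H$ when $x\in\rel{Out}_H$, and a pair in $R_V$ when $x\in\rel{Out}_V$.
\item The tile of each box lies in $\mathcal T_B$.
Here $B$ contains $\rel{Top}$, $\rel{Bottom}$, $\rel{Left}$ or $\rel{Right}$ exactly when the box has no $\rel{In}_V$-, $\rel{Out}_V$-, $\rel{In}_H$- or $\rel{Out}_H$-port, respectively.
\end{itemize}
Both are \fotwo sentences.
Apply Lemma~\ref{lem:c2} to $\Gamma\land(\rel{Blank}\lor\rel{Tiled})$ to obtain $\Psi$.
This sentence does not depend on $h$ or $m$, which enter only through cardinality constraints and the domain size.

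Count the models with unit weights, multiplied by the factor of Lemma~\ref{lem:conn} for each connectedness axiom.
Let $Z_{\mathrm B}$ and $Z_{\mathrm T}$ be the totals over the models satisfying $\rel{Blank}$ and $\rel{Tiled}$, respectively.
The two cases are distinguished by the cardinalities of the tile predicates, so both numbers are computable in polynomial time with an oracle for WFOMC of $\Psi\land A$.

Now sum first over the predicates $G$ and $J$ of each connectedness axiom.
By Lemma~\ref{lem:conn}, only structures in which $\sim$ (and $\approx$, if present) is an equivalence remain.
Each has a positive weight that does not depend on the tiles, and each is coherent by Lemma~\ref{lem:coherence}.
At least one exists, by Lemmas~\ref{lem:boxes} and~\ref{lem:coherence} and, in the case of a ladder, Lemma~\ref{lem:ladder}.
Hence $Z_{\mathrm B}>0$.

By Lemma~\ref{lem:boxes}, each remaining structure has exactly $\til(h,m)$ interpretations of the tile predicates that satisfy $\rel{Tiled}$, and exactly one that satisfies $\rel{Blank}$.
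Thus $\til(h,m)=Z_{\mathrm T}/Z_{\mathrm B}$.
Taking $h=cm^2$ computes the \sharpP-hard function $f(m)$ of Lemma~\ref{lem:tiling} on a domain of size polynomial in $m$.
\end{proof}

\section{The Dichotomy}

We can now state our main result.

\begin{theorem}\label{thm:dichotomy}
Let $A$ be an axiom system.
\begin{enumerate}
\item[(a)] If $A$ contains at most one heavy axiom, then \ctwo with $A$, cardinality constraints and unary evidence is domain-liftable.
\item[(b)] If $A$ contains at least two heavy axioms, then there is an \fotwo sentence $\Psi$ such that WFOMC of $\Psi\land A$ is \sharpP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Theorem~\ref{thm:liftable}.
For part (b), select two heavy axioms of $A$.
If both are order-like, Remark~\ref{rem:orderlike} and Theorem~\ref{thm:two-views} give a \ctwo sentence that is hard with these two axioms, and Lemma~\ref{lem:c2} turns it into an \fotwo sentence.
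Otherwise Theorem~\ref{thm:equiv} applies.

The sentence does not mention the predicates of the other axioms of $A$, and we give them unit weights.
Each such axiom then multiplies every count by its own number of models on $[n]$.
That number is positive, and it is computable in polynomial time by part (a), so we can divide it out.
\end{proof}

The running time in Theorem~\ref{thm:liftable} is polynomial in the bit length of the weights as well as in $n$.
Hence no axiom system covered by (a) is hard in the sense of (b), unless $\sharpP\subseteq\mathsf{FP}$.

\section{Conclusion}

We have determined which combinations of order, successor, tree, forest, acyclicity, connectedness, equivalence and total preorder axioms on distinct relations keep two-variable counting tractable.
For ordered domains, there is no limit on the number of orders, but only one of them may show more than a single successor relation.
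The hardness of two linear orders does not depend on comparisons between distant elements, since distances one and two already produce it.

Several questions remain.
The degree of our polynomial is governed by the number of states, which can be exponential in the size of the sentence, and we have not implemented the algorithm.
Stages containing two equal states with exchange sign $-1$ among their first $m-1$ entries have value zero, which may help in practice.
Except for Theorem~\ref{thm:two-views}, our hardness results let the reduction choose the weights, and we do not know whether unit weights suffice for \fotwo in every case.
Finally, \citet{kuang26} give further axioms that are tractable on their own, such as bipartiteness and strong connectedness, which our classification does not include.

\begin{thebibliography}{99}

\bibitem[Beame et~al.(2015)]{beame15}
P.~Beame, G.~Van~den Broeck, E.~Gribkoff, and D.~Suciu.
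Symmetric weighted first-order model counting.
In \emph{PODS}, 2015.

\bibitem[Bodlaender et~al.(2015)]{bodlaender15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
\emph{Information and Computation}, 243, 2015.

\bibitem[Caracciolo et~al.(2004)]{caracciolo04}
S.~Caracciolo, J.~L. Jacobsen, H.~Saleur, A.~D. Sokal, and A.~Sportiello.
Fermionic field theory for trees and forests.
\emph{Physical Review Letters}, 93, 2004.

\bibitem[Charatonik and Witkowski(2016)]{charatonik16}
W.~Charatonik and P.~Witkowski.
Two-variable logic with counting and a linear order.
\emph{Logical Methods in Computer Science}, 12(2), 2016.

\bibitem[Je\.z et~al.(2026)]{jez26}
A.~Je\.z, J.~Michaliszyn, and P.~Witkowski.
Finite satisfiability of two-variable logic with arbitrarily many successors.
arXiv:2610.19943, 2026.

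\bibitem[Kuang et~al.(2025)]{kuang25}
Q.~Kuang, V.~K\r{u}la, O.~Ku\v{z}elka, Y.~Wang, and Y.~Wang.
Weighted first order model counting for two-variable logic with axioms on two relations.
arXiv:2508.11515, 2025.

\bibitem[Kuang et~al.(2026)]{kuang26}
Q.~Kuang, O.~Ku\v{z}elka, Y.~Wang, and Y.~Wang.
Bridging weighted first order model counting and graph polynomials.
In \emph{CSL}, 2026. arXiv:2407.11877.

\bibitem[Ku\v{z}elka(2021)]{kuzelka21}
O.~Ku\v{z}elka.
Weighted first-order model counting in the two-variable fragment with counting quantifiers.
\emph{Journal of Artificial Intelligence Research}, 70:1281--1307, 2021.

\bibitem[Ku\v{z}elka(2026)]{kuzelka26}
O.~Ku\v{z}elka.
Unary functions, automorphisms, and unlabeled first-order model counting.
arXiv:2608.30580, 2026.

\bibitem[Lewis and Papadimitriou(1998)]{lewis98}
H.~R. Lewis and C.~H. Papadimitriou.
\emph{Elements of the Theory of Computation}.
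Prentice Hall, second edition, 1998.

\bibitem[Malhotra et~al.(2025)]{malhotra25}
S.~Malhotra, D.~Bizzaro, and L.~Serafini.
Lifted inference beyond first-order logic.
\emph{Artificial Intelligence}, 2025.

\bibitem[Manuel(2010)]{manuel10}
A.~Manuel.
Two variables and two successors.
In \emph{MFCS}, 2010.

\bibitem[Pratt-Hartmann(2014)]{pratt14}
I.~Pratt-Hartmann.
Logics with counting and equivalence.
In \emph{CSL-LICS}, 2014.

\bibitem[Regts and Sevenster(2021)]{regts21}
G.~Regts and B.~Sevenster.
Mixed partition functions and exponentially bounded edge-connection rank.
\emph{Annales de l'Institut Henri Poincar\'e D}, 8, 2021.

\bibitem[Robinson(1973)]{robinson73}
R.~W. Robinson.
Counting labeled acyclic digraphs.
In \emph{New Directions in the Theory of Graphs}. Academic Press, 1973.

\bibitem[T\'oth and Ku\v{z}elka(2023)]{toth23}
J.~T\'oth and O.~Ku\v{z}elka.
Lifted inference with linear order axiom.
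In \emph{AAAI}, 2023.

\bibitem[T\'oth et~al.(2026)]{toth26}
J.~T\'oth, Q.~Kuang, K.~Zou, V.~K\r{u}la, Y.~Wang, Y.~Wang, and O.~Ku\v{z}elka.
Weighted first-order model counting over ordered domains.
arXiv:2608.10877, 2026.

\bibitem[van Bremen and Ku\v{z}elka(2023)]{bremen23}
T.~van Bremen and O.~Ku\v{z}elka.
Lifted inference with tree axioms.
\emph{Artificial Intelligence}, 2023.

\bibitem[Van~den Broeck(2011)]{vdb11}
G.~Van~den Broeck.
On the completeness of first-order knowledge compilation for lifted probabilistic inference.
In \emph{NIPS}, 2011.

\bibitem[Van~den Broeck et~al.(2014)]{vdb14}
G.~Van~den Broeck, W.~Meert, and A.~Darwiche.
Skolemization for weighted first-order model counting.
In \emph{KR}, 2014.

\bibitem[Wang et~al.(2024)]{wang24}
Y.~Wang, J.~Pu, Y.~Wang, and O.~Ku\v{z}elka.
Lifted algorithms for symmetric weighted first-order model sampling.
\emph{Artificial Intelligence}, 2024.

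\end{thebibliography}

\end{document}
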